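\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{Latin Squares of Every Odd Order with Few Transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t(n)$ be the minimum number of transversals in a Latin square of order $n$. A typical Latin square has $((1+o(1))n/e^2)^n$ transversals. Luria, improving on Dai, Divoux and Kelly, proved that $t(n)\le((1+o(1))2n/(3e^2))^n$ for odd multiples of $3$. We obtain an exponential saving with no divisibility hypothesis: for all odd $n$, an explicit construction gives
\[
t(n)\le\left((1+o(1))\frac{n}{\sqrt2\,e^2}\right)^n .
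\]
For large odd multiples of $3$ we also sharpen Luria's bound to $t(n)\le 2n^{5/2}(2n/(3e^2))^n$. This is smaller, by a factor of order $\sqrt n$, than the number of transversals of Luria's square, which we determine asymptotically.
\end{abstract}

\section{Introduction}

We regard a Latin square $L$ of order $n$ as a set of $n^2$ triples (row, column, symbol), called \emph{entries}. A \emph{transversal} is a set of $n$ entries using each row, column and symbol once. Write $\tau(L)$ for the number of transversals of $L$, and $t(n)$ and $T(n)$ for the minimum and maximum of $\tau(L)$ over squares of order $n$. For even $n$ we have $t(n)=0$. For odd $n$, Ryser's conjecture asserts that $t(n)>0$, and Wanless \cite{W} asked for upper bounds on $t(n)$.

\paragraph{Previous results.}
Taranenko \cite{Ta} and Glebov and Luria \cite{GL} showed that
\[
T(n)=\big((1+o(1))n/e^2\big)^n .
\]
The same estimate holds for the number of transversals of almost every Latin square (Kwan \cite{K}) and of the cyclic square of odd order (Eberhard, Manners and Mrazovi\'c \cite{EMM}). Using squares of Egan and Wanless \cite{EW}, Dai, Divoux and Kelly \cite{DDK} proved that $t(n)\le(n/e^{2.117})^n$ for large $n\equiv3\pmod 6$. Luria \cite{L} then constructed, for odd $q$, a square $L_q$ of order $n=3q$ with
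\begin{equation}\label{eq:luria}
t(n)\le\tau(L_q)\le\left((1+o(1))\frac{2n}{3e^2}\right)^n .
\end{equation}
Both results require $3\mid n$. To our knowledge, \eqref{eq:luria} is the best previous bound, and no exponential gap between $t(n)$ and $T(n)$ was known for general odd $n$, for instance for primes.

\paragraph{New results.}
Our main theorem establishes such a gap for all odd orders.

\begin{theorem}\label{thm:all}
For every odd $n\ge3$,
\[
t(n)\le 10\,e^{\pi\sqrt{2n}}\left(\frac{n}{\sqrt2\,e^2}\right)^n .
\]
In particular, $t(n)\le 2^{-n/2+o(n)}\,T(n)$ as $n\to\infty$ through all integers.
\end{theorem}

Our second theorem improves \eqref{eq:luria} in the range where it applies.

\begin{theorem}\label{thm:three}
For all sufficiently large $n\equiv3\pmod6$,
\[
t(n)\le 2\,n^{5/2}\left(\frac{2n}{3e^2}\right)^n .
\]
By comparison, Luria's square satisfies
\[
\tau(L_{n/3})=\left(\frac{16\pi^2e^{-3/4}}{27\sqrt3}+o(1)\right)n^{3}\left(\frac{2n}{3e^2}\right)^n .
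\]
\end{theorem}

The two gains are of different kinds. For general odd $n$, the constant $c$ in the bound $((c+o(1))n/e^2)^n$ drops from $1$ to $1/\sqrt2=0.707\ldots$. For $3\mid n$ we do not lower Luria's constant $c=2/3$. There we replace the factor $e^{o(n)}$ by a polynomial, using squares that have fewer transversals than his.

\paragraph{Methods.}
Summing row, column and symbol labels over a transversal is the standard ``Delta lemma'' technique (see \cite{W}). The idea of using it to force an all-or-nothing dichotomy is taken from \cite{L}. The new ingredient in Theorem~\ref{thm:all} is a square for which such a dichotomy follows from a congruence modulo $(n+1)/2$, so that no divisor of $n$ is needed. Its proof, in Sections~\ref{sec:entropy} and~\ref{sec:all}, is self-contained. Theorem~\ref{thm:three} is proved in Section~\ref{sec:three} by twisting Luria's square with random signs and applying Fourier estimates from \cite{EMM}.

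\section{A weighted entropy bound}\label{sec:entropy}

The following lemma is a weighted form of the random-order entropy argument of \cite{GL,LQ}. Logarithms are natural.

\begin{lemma}\label{lem:entropy}
Let $L$ be a Latin square of order $n$, and let $\beta,D>0$. Suppose that $w\colon L\to[0,\beta]$ gives every row total weight at most $D$. Put $w(S)=\prod_{\alpha\in S}w(\alpha)$. Then
\[
Z:=\sum_{S\text{ a transversal}}w(S)\le\left(\frac{D}{e^2}\right)^n\exp\left(\pi n\sqrt{\beta/D}\right).
\]
\end{lemma}

\begin{proof}
Assume $Z>0$, and choose a random transversal $S$ with probability $w(S)/Z$. Its entropy $H(S)$ satisfies $\log Z=H(S)+\E\log w(S)$. Let $S_r$ be the entry of $S$ in row $r$.

Give the rows independent uniform labels $u_r\in[0,1]$, independent of $S$, and reveal the entries $S_r$ in decreasing order of $u_r$. Call an entry in row $r$ \emph{available} if neither its column nor its symbol is used by an entry revealed before $S_r$. Let $W_r$ be the total weight of the available entries in row $r$.

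For any probability vector $(p_\alpha)$, Jensen's inequality gives $\sum p_\alpha\log(w(\alpha)/p_\alpha)\le\log\sum w(\alpha)$. Fix the labels, and apply this to the distribution of $S_r$ given the earlier entries, which is supported on the available entries. Using the chain rule for entropy and then averaging over the labels, we get
\[
\log Z\le\sum_r\E\log W_r .
\]

Now condition on $S$ and on $u_r=s$. Let $\alpha\ne S_r$ be an entry in row $r$. Two distinct entries agree in at most one coordinate, so $S$ uses the column and the symbol of $\alpha$ in two distinct rows, both different from $r$. Thus $\alpha$ is available with probability $s^2$, and $\E[W_r\mid S,u_r=s]\le\beta+Ds^2$. By Jensen's inequality,
\begin{align*}
\E\log W_r&\le\int_0^1\log(\beta+Ds^2)\,ds\\
&\le\log D-2+\int_0^\infty\log\Big(1+\frac{\beta}{Ds^2}\Big)ds
=\log D-2+\pi\sqrt{\beta/D}.
\end{align*}
Summing over $r$ completes the proof.
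\end{proof}

\section{All odd orders}\label{sec:all}

Let $n=2m+1$ with $m\ge1$. Index rows, columns and symbols by the integers $-m,\dots,m$. Define the \emph{height} of a triple by
\[
h(x,y,z)=|x|+|y|+|z|,
\]
and for nonzero $x,y$ put
\[
\sigma(x,y)=(-1)^{x}\sgn(xy).
\]
Changing the sign of either argument changes the sign of $\sigma$. For nonzero $x,y,z$ we have
\begin{equation}\label{eq:sigma}
\sigma(x,y)\,\sigma(y,z)\,\sigma(z,x)=(-1)^{h(x,y,z)}.
\end{equation}
Let $\Lambda_n$ consist of the following five families of triples.
\begin{itemize}
\item[(O)] The triple $(0,0,0)$.
\item[(A)] The triples of height $m+1$ with $xyz>0$.
\item[(B)] The triples $(x,y,0)$ of height $m+1$ with $\sigma(x,y)=1$, and their cyclic shifts.
\item[(P)] The triples of height $2m+1$ with $\sigma(x,y)=\sigma(y,z)=\sigma(z,x)=-1$.
\item[(Q)] The triples of height $2m+2$ with $\sigma(x,y)=\sigma(y,z)=\sigma(z,x)=1$.
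\end{itemize}
In (B), (P) and (Q), the height forces the arguments of $\sigma$ to be nonzero. For example, $\Lambda_5$ is
\[
\begin{array}{r|rrrrr}
 &-2&-1&0&1&2\\\hline
-2&-2&0&1&2&-1\\
-1&2&1&-2&-1&0\\
0&-1&2&0&-2&1\\
1&0&-1&2&1&-2\\
2&1&-2&-1&0&2
\end{array}
\]

\begin{lemma}\label{lem:latin}
$\Lambda_n$ is a Latin square. A row $x\ne0$ contains exactly $|x|$ entries of family \textup{(P)} and $|x|-1$ entries of family \textup{(Q)}. Row $0$ contains no entry of either family.
\end{lemma}

\begin{proof}
The set $\Lambda_n$ is invariant under cyclic shifts of the coordinates. It therefore suffices to show that each pair $(x,y)$ extends to exactly one triple $(x,y,z)\in\Lambda_n$.

If $x=y=0$, only (O) is possible. If exactly one of $x,y$ is zero, only (B) is possible. Then $|z|=m+1-|x|-|y|\in[1,m]$, and exactly one sign of $z$ meets the condition on $\sigma$.

Suppose that $x,y\ne0$, and put $s=|x|+|y|\in[2,2m]$. There are four cases.
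\begin{enumerate}
\item If $s\le m$, only (A) is possible. It gives $z=(m+1-s)\sgn(xy)$.
\item If $s\ge m+1$ and $\sigma(x,y)=-1$, only (P) is possible. Then $|z|=2m+1-s\in[1,m]$, and exactly one sign of $z$ gives $\sigma(y,z)=-1$. For this $z$, identity \eqref{eq:sigma} gives $\sigma(z,x)=-1$.
\item If $s=m+1$ and $\sigma(x,y)=1$, only (B) is possible, since (Q) would require $|z|=m+1$. It gives $z=0$.
\item If $s\ge m+2$ and $\sigma(x,y)=1$, only (Q) is possible. Then $|z|=2m+2-s\in[2,m]$, and exactly one sign of $z$ gives $\sigma(y,z)=1$. For this $z$, identity \eqref{eq:sigma} gives $\sigma(z,x)=1$.
\end{enumerate}
Thus $\Lambda_n$ is a Latin square. For fixed $x\ne0$, case 2 occurs once for each value of $|y|$ in $[m+1-|x|,m]$, and case 4 occurs once for each value of $|y|$ in $[m+2-|x|,m]$. This gives the stated counts.
\end{proof}

\begin{lemma}[Dichotomy]\label{lem:dichotomy}
Every transversal of $\Lambda_n$ has either
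\begin{enumerate}
\item[\textup{(i)}] no entry of family \textup{(P)} and at least $m-1$ entries of family \textup{(Q)}, or
\item[\textup{(ii)}] no entry of family \textup{(Q)} and exactly $m+1$ entries of family \textup{(P)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the transversal has $n_O$, $n_P$ and $n_Q$ entries of families (O), (P) and (Q). Its other entries have height $m+1$. It uses every row, column and symbol once, so its total height is $3\sum_{x=-m}^m|x|=3m(m+1)$. Hence
\[
(m+1)(2m+1-n_O)+m\,n_P+(m+1)n_Q=3m(m+1),
\]
that is,
\[
m\,n_P+(m+1)(n_Q-n_O)=(m+1)(m-1).
\]
So $m+1$ divides $n_P$. Since $0\le n_P\le2m+1$, we have $n_P\in\{0,m+1\}$. If $n_P=0$, then $n_Q=m-1+n_O\ge m-1$. If $n_P=m+1$, then $n_Q=n_O-1$, and $n_O\le1$ forces $n_Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $w_1$ be $0$ on (P), $2$ on (Q) and $1$ elsewhere. Let $w_2$ be $2$ on (P), $0$ on (Q) and $1$ elsewhere. By Lemma~\ref{lem:latin}, both functions give every row total weight at most $n+1$.

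A transversal $S$ of kind (i) has $w_1(S)\ge2^{m-1}$, and one of kind (ii) has $w_2(S)=2^{m+1}$. Applying Lemma~\ref{lem:entropy} to $w_1$ and $w_2$, with $\beta=2$ and $D=n+1$, gives
\[
\tau(\Lambda_n)\le\left(2^{-(m-1)}+2^{-(m+1)}\right)\left(\frac{n+1}{e^2}\right)^ne^{\pi\sqrt{2n}} .
\]
The first factor equals $(5/\sqrt2)\,2^{-n/2}$. Since $(n+1)^n\le e\,n^n$ and $5e/\sqrt2<10$, the theorem follows.
\end{proof}

\section{Orders divisible by three}\label{sec:three}

Throughout this section $q\to\infty$ through odd integers, and
\[
n=3q,\qquad G=\Z_q,\qquad \Z_3=\{0,1,-1\},\qquad M=\left(\frac{2n}{3e^2}\right)^n=\left(\frac{2q}{e^2}\right)^{3q}.
\]

\subsection{Twisted squares}

Given signs $\eps_{ab},\delta_{ab}\in\{\pm1\}$ for $a,b\in G$, let $L_{\eps,\delta}$ consist of the triples $((i,a),(j,b),(k,c))\in(\Z_3\times G)^3$ such that
\begin{equation}\label{eq:twist}
\eps_{ab}\,i+\delta_{ab}\,j+k=0\ \text{ in }\Z_3,\qquad a+b+c=-\mathbf 1_{\{i=j=0\}}\ \text{ in }G.
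\end{equation}
We call $(i,j,k)$ the \emph{type} of a triple and $(a,b,c)$ its \emph{position}.

There are $n^2$ such triples. If two of $i,j,k$ vanish then so does the third, so any two of $i,j,k$ determine whether $i=j=0$. Hence any two coordinates of a triple determine its position, and then its type. Thus $L_{\eps,\delta}$ is a Latin square. When all signs are $+1$ it is Luria's square with the symbols negated, and we identify it with $L_q$.

Call a type, or a triple of that type, \emph{mixed} if exactly one of $i,j,k$ is zero. There are twelve mixed types. Those that occur in $L_q$ are the six permutations of $(0,1,-1)$, which we call \emph{basic}.

Luria's dichotomy survives the twisting. Suppose a transversal of $L_{\eps,\delta}$ has $A$ entries of type $(0,0,0)$, so that $0\le A\le q$. The elements of $G$ sum to zero, so summing the second equation of \eqref{eq:twist} over the transversal gives $A\equiv0\pmod q$. Thus $A\in\{0,q\}$. The types of the entries contain $3q$ zeros in total, so exactly $3q-3A$ entries are mixed. Therefore either all entries are mixed or none is.

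Every row has exactly $q$ entries that are not mixed. By Lemma~\ref{lem:entropy} with $\beta=1$ and $D=q$,
\begin{equation}\label{eq:unmixed}
\#\{\text{transversals of $L_{\eps,\delta}$ with no mixed entry}\}\le(q/e^2)^ne^{\pi\sqrt{3n}}=o(M).
\end{equation}

Define a \emph{candidate} to be a set of $n$ mixed triples, each with $a+b+c=0$, that uses every row, column and symbol once. This notion does not depend on the signs. Every transversal not counted in \eqref{eq:unmixed} is a candidate.

\subsection{A Fourier estimate}

A \emph{pattern} is a map $\theta=(\theta_1,\theta_2,\theta_3)$ from $[n]$ to the mixed types such that each of the nine \emph{classes}
\[
I_{\ell,i}=\{v\in[n]:\theta_\ell(v)=i\}\qquad(\ell\in\{1,2,3\},\ i\in\Z_3)
\]
has size $q$. It is \emph{good} if every basic type occurs at least $q/10$ times. Let $N(\theta)$ be the number of unordered pairs of distinct indices having the same type.

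Given $\theta$, choose a uniformly random bijection from each class to $G$, independently. For each $\ell$, the bijections on the three classes $I_{\ell,i}$ combine into a map $f_\ell\colon[n]\to G$. Let $\mathcal E$ be the event that $f_1+f_2+f_3$ is identically zero, and let $p(\theta)$ be its probability. Reading $(f_1(v),f_2(v),f_3(v))$ as the position of the $v$th triple, we see that
\begin{equation}\label{eq:ordered}
\#\{\text{ordered candidates with type sequence }\theta\}=q!^9\,p(\theta).
\end{equation}
Each candidate has $n!$ orderings.

\begin{proposition}\label{prop:fourier}
The following estimates hold uniformly.
\begin{enumerate}
\item[\textup{(a)}] For every pattern, $p(\theta)=O(q^{3-n})$.
\item[\textup{(b)}] For every good pattern, $p(\theta)=\big(e^{-N(\theta)/q^2}+o(1)\big)q^{1-n}$.
\item[\textup{(c)}] Let $\theta$ be good, and let $V\subset[n]$ be a three-element set meeting every class exactly once. Conditional on any values of $f_1,f_2,f_3$ on $V$, the probability of $\mathcal E$ is $O(q^{4-n})$.
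\end{enumerate}
\end{proposition}

We first state the results that we quote. Let $\omega=\exp(2\pi\sqrt{-1}/q)$. For a $q$-element set $I$, a uniformly random bijection $f\colon I\to G$ and $\zeta\in G^I$, put
\[
\phi(\zeta)=\E\,\omega^{\sum_v\zeta_vf(v)} .
\]
Since the elements of $G$ sum to zero, $\phi$ is unchanged when a constant is added to all coordinates. Let $|\zeta|$ be the number of nonzero coordinates of $\zeta$, and let $d(\zeta)$ be the least number of coordinates that must be changed to make $\zeta$ constant. By \cite{EMM}, there are absolute constants $0<\eta\le1/100$ and $C,\gamma>0$ such that, for odd $q$,
\begin{align}
\sum_{|\zeta|=s}|\phi(\zeta)|^3&\le Ce^{-\gamma s}\qquad(0\le s\le\eta q),\label{eq:sparse}\\
\sum_{d(\zeta)>\eta q}|\phi(\zeta)|^3&\le Ce^{-\gamma q}.\label{eq:dense}
\end{align}
In the notation of that paper, $\phi=\widehat{1_S}/\widehat{1_S}(0)$. Its Theorem 5.1 and Proposition 6.1 state that, for $1\le s\le q/3$,
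\begin{align*}
\sum_{|\zeta|=s}|\phi(\zeta)|^2&\le O(s^{1/4})\,e^{O(s^{3/2}/q^{1/2})}\binom qs^{1/2},\\
\max_{|\zeta|=s}|\phi(\zeta)|&\le e^{O(s^{3/2}/q^{1/2}+s^{1/2})}\,2^{-s/2}\binom qs^{-1/2}.
\end{align*}
Multiplying these gives \eqref{eq:sparse} for small enough $\eta$. Estimate \eqref{eq:dense} is their bound for the characters whose entropy exceeds a small fixed constant, since $d(\zeta)>\eta q$ forces entropy greater than $\eta/2$. All of these statements are collected in \cite[Section~2]{E}. Together, \eqref{eq:sparse} and \eqref{eq:dense} imply
\begin{equation}\label{eq:total}
\sum_{\zeta\in G^I}|\phi(\zeta)|^3=O(q).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:fourier}]
Write $\xi_I$ for the restriction of $\xi\in G^n$ to $I$. Fourier inversion gives
\begin{equation}\label{eq:inversion}
q^np(\theta)=\sum_{\xi\in G^n}\prod_I\phi(\xi_I),
\end{equation}
where the product is over the nine classes. These form three partitions of $[n]$. Applying H\"older's inequality to the three corresponding products gives, for any functions $F_I$ on $G^I$,
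\begin{equation}\label{eq:holder}
\sum_\xi\prod_I|F_I(\xi_I)|\le\prod_I\Big(\sum_{\zeta\in G^I}|F_I(\zeta)|^3\Big)^{1/3}.
\end{equation}
Part (a) follows from \eqref{eq:total}, \eqref{eq:inversion} and \eqref{eq:holder}.

\medskip\noindent\emph{Part (b): reduction to small supports.}
By \eqref{eq:dense}, \eqref{eq:total} and \eqref{eq:holder}, the terms of \eqref{eq:inversion} with $d(\xi_I)>\eta q$ for some $I$ contribute $O(q^{8/3}e^{-\gamma q/3})=o(1)$.

In every other term, each $\xi_I$ equals some constant $g_I$ outside at most $\eta q$ coordinates. A basic type occurs at least $q/10>3\eta q$ times, so the three classes containing its indices have the same constant. Any two basic types that differ by a transposition share a class, and every class contains the indices of some basic type. Hence all nine constants are equal. Subtracting this common constant from $\xi$, we obtain
\begin{equation}\label{eq:reduced}
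q^np(\theta)=o(1)+q\sum_{\xi:\ |\xi_I|\le\eta q\ \forall I}\ \prod_I\phi(\xi_I).
\end{equation}
Fix $K$. If $|\xi|>K$, then $|\xi_I|>K/3$ for some $I$. By \eqref{eq:sparse} and \eqref{eq:holder}, such terms contribute $O(e^{-\gamma K/9})$ to the last sum. It remains to evaluate, for fixed $s$,
\[
\Sigma_s=\sum_{|\xi|=s}\prod_I\phi(\xi_I).
\]

\noindent\emph{Part (b): small supports.}
We adapt the calculation in \cite[Section~3]{EMM}. Clearly $\Sigma_0=1$. Let $\xi$ have support $J$ of size $s\ge1$. M\"obius inversion on the partition lattice, applied in each class as in \cite[Section~3]{EMM}, gives
\[
\prod_{i\in\Z_3}\phi(\xi_{I_{\ell,i}})=\big(1+O_s(1/q)\big)\,q^{-s}\sum_{\mathcal P}\ \prod_{B\in\mathcal P}\Big((-1)^{|B|-1}(|B|-1)!\;q\Big).
\]
Here $\mathcal P$ runs over the partitions of $J$ such that, on every block, $\theta_\ell$ is constant and $\xi$ sums to zero. Such a partition has no singleton block, so it has at most $s/2$ blocks.

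Multiply these expansions for $\ell=1,2,3$, and consider partitions $\mathcal P_1,\mathcal P_2,\mathcal P_3$ with $k_1,k_2,k_3$ blocks. Their coefficient is $O_s(q^{k_1+k_2+k_3-3s})$. At most $q^{s-\max k_\ell}$ vectors $\xi$ supported on $J$ sum to zero on all their blocks, and there are $O_s(q^s)$ choices of $J$ and the partitions. The total contribution for given $k_1,k_2,k_3$ is therefore
\[
O_s\big(q^{\,k_1+k_2+k_3-\max k_\ell-s}\big).
\]
This is $O_s(1/q)$ unless $s=2k$ and all three partitions consist of $k$ pairs.

If two of the three pairings differ, their union has at most $k-1$ components. There are then at most $q^{k-1}$ admissible vectors $\xi$, and the contribution is again $O_s(1/q)$.

If the pairings coincide, they consist of $k$ disjoint pairs, with the two indices of each pair having the same type. There are $N(\theta)^k/k!+O_k(q^{2k-1})$ such collections of pairs. Each admits $(q-1)^k$ vectors $\xi$ and has coefficient $(1+O_k(1/q))(-1)^kq^{-3k}$. Thus
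\[
\Sigma_{2k}=\frac1{k!}\left(-\frac{N(\theta)}{q^2}\right)^k+O_k(1/q),\qquad\Sigma_{2k+1}=O_k(1/q).
\]
Since $N(\theta)/q^2\le9/2$, letting $q\to\infty$ and then $K\to\infty$ in \eqref{eq:reduced} proves (b).

\medskip\noindent\emph{Part (c).}
The nine bijections remain independent after the conditioning. Let $I$ be a class, with bijection $f$ and $I\cap V=\{v\}$. For $\zeta\in G^{I\setminus V}$, let $\zeta^*\in G^I$ be the unique extension of $\zeta$ whose coordinates sum to zero. The function $f-f(v)$ is independent of $f(v)$, so
\[
\Big|\E\big[\omega^{\sum_{u\ne v}\zeta_uf(u)}\,\big|\,f(v)\big]\Big|
=\Big|\E\,\omega^{\sum_{u\ne v}\zeta_u(f(u)-f(v))}\Big|=|\phi(\zeta^*)|.
\]
By Fourier inversion on $[n]\setminus V$, the conditional probability of $\mathcal E$ is at most
\[
q^{3-n}\sum_{\xi\in G^{[n]\setminus V}}\prod_I\big|\phi\big((\xi_{I\setminus V})^*\big)\big|.
\]
The map $\zeta\mapsto\zeta^*$ is injective. It also commutes with adding a constant, because $|I|=q$. Inequality \eqref{eq:holder} applies equally to the sets $I\setminus V$.

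As before, the terms with $d((\xi_{I\setminus V})^*)>\eta q$ for some $I$ contribute $o(1)$ to the sum. In all other terms the nine constants $g_I$ agree, since $q/10-3>3\eta q$ for large $q$. For each of the $q$ possible common values, these terms contribute $O(1)$ by \eqref{eq:sparse} and \eqref{eq:holder}. So the sum is $O(q)$, which proves (c).
\end{proof}

\subsection{The transversals of Luria's square}

A candidate is a transversal of $L_q$ exactly when all its types are basic. Consider a pattern that uses only basic types. Each class consists of the indices of one even and one odd permutation of $(0,1,-1)$, and all nine such pairs arise. So for some $r$, each even permutation occurs $r$ times and each odd one occurs $q-r$ times.

There are $n!/(r!(q-r)!)^3$ such patterns, and they share a common value $p_r$ of $p(\theta)$. By \eqref{eq:unmixed} and \eqref{eq:ordered},
\begin{equation}\label{eq:franel}
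\tau(L_q)=o(M)+q!^6\sum_{r=0}^q\binom qr^3p_r .
\end{equation}
Stirling's formula gives the standard estimates
\begin{equation}\label{eq:stirling}
q!^6\,8^q\,q^{-n}\sim(2\pi q)^3M,\qquad\sum_{r=0}^q\binom qr^3\sim\frac{2\cdot8^q}{\sqrt3\,\pi q}.
\end{equation}
If $|r-q/2|>q^{2/3}$, then $\binom qr\le2^qe^{-2q^{1/3}}$. By Proposition~\ref{prop:fourier}(a), these terms contribute $o(M)$ to \eqref{eq:franel}. For the other $r$, the patterns are good and $N(\theta)/q^2=6\cdot\frac18+o(1)$. Proposition~\ref{prop:fourier}(b) now yields
\[
\tau(L_q)\sim\frac{16\pi^2e^{-3/4}}{\sqrt3}\,q^3M .
\]
This is the second assertion of Theorem~\ref{thm:three}.

\subsection{Random signs}

Two triples of a candidate that have the same position must have their zeros in different coordinates, since otherwise they would share a row, column or symbol. So each position occurs at most three times. Call a candidate \emph{crowded} if some position occurs three times.

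\begin{lemma}\label{lem:crowded}
Uniformly over all choices of signs, $L_{\eps,\delta}$ contains $O(q^2M)$ crowded candidates.
\end{lemma}

\begin{proof}
We first treat $L_q$. Three triples of a candidate with a common position have types that differ in every coordinate. In an ordered candidate, their indices therefore form a set $V$ as in Proposition~\ref{prop:fourier}(c).

There are $O(q^3)$ choices of $V$ and $q^2$ choices of the common position. The nine prescribed values of $f_1,f_2,f_3$ on $V$ occur with probability $q^{-9}$. So for a good pattern, the probability that $\mathcal E$ holds and the resulting candidate is crowded is
\[
O(q^3\cdot q^2\cdot q^{-9}\cdot q^{4-n})=O(q^{-n}).
\]
Use this in place of $p_r$ in \eqref{eq:franel} when $|r-q/2|\le q^{2/3}$. The other terms still contribute $o(M)$. By \eqref{eq:stirling}, $L_q$ contains $O(q^2M)$ crowded candidates.

We now show that no choice of signs gives more. For $\ell\in\{1,2,3\}$ and $g\in G$, the \emph{switch} $(\ell,g)$ interchanges $(1,g)$ and $(-1,g)$ in coordinate $\ell$. The switches generate an action of $\mathbb F_2^{3q}$ on candidates. This action preserves the position of each triple and the location of its zero, so it preserves crowdedness. These data identify a triple within a candidate, so the action is free. It suffices to show that $L_{\eps,\delta}$ contains at most as many members of each orbit as $L_q$ does.

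Fix a candidate. Form a multigraph whose vertices are its triples. For each switch $(\ell,g)$, add an edge joining the two triples that have $(1,g)$ and $(-1,g)$ in coordinate $\ell$. Every triple is mixed, so this multigraph is $2$-regular. The members of the orbit correspond to the ways of marking one end of each edge $+1$ and the other end $-1$.

By \eqref{eq:twist}, a mixed triple with position $(a,b,c)$, where $a+b+c=0$, lies in $L_{\eps,\delta}$ exactly when
\begin{equation}\label{eq:membership}
jk=-\delta_{ab}\ \text{ (if $i=0$)},\qquad
ik=-\eps_{ab}\ \text{ (if $j=0$)},\qquad
ij=-\eps_{ab}\delta_{ab}\ \text{ (if $k=0$)}.
\end{equation}
These conditions prescribe the product of the two marks at each vertex. They form an affine system over $\mathbb F_2$ in the switches, whose linear part does not depend on $\eps$ and $\delta$. So the number of solutions is either zero or the size of a fixed kernel.

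For $L_q$, the conditions say that every vertex has one mark of each sign. This can be achieved by orienting each cycle of the multigraph and marking heads $+1$ and tails $-1$. Hence $L_q$ attains the maximum in every orbit.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:three}]
We first count all candidates. A pattern is specified by choosing which $q$ indices have their zero in each coordinate, and then splitting the other $2q$ indices in each coordinate equally between $1$ and $-1$. So there are
\[
\frac{n!}{q!^3}\binom{2q}{q}^3
\]
patterns. In a uniformly random pattern, the three splits are independent given the locations of the zeros. Two applications of Hoeffding's inequality for sampling without replacement show that, with probability $1-e^{-\Omega(q^{1/3})}$, each of the twelve types occurs $q/4+O(q^{2/3})$ times. Such a pattern is good and has $N(\theta)/q^2=12\cdot\frac1{32}+o(1)$.

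By Proposition~\ref{prop:fourier}(a) and (b), the average of $p(\theta)$ over all patterns is $(e^{-3/8}+o(1))q^{1-n}$. By \eqref{eq:ordered}, the number of candidates is therefore
\[
\big(e^{-3/8}+o(1)\big)\,(2q)!^3\,q^{1-n}.
\]

Now choose all the signs independently and uniformly. Any two of $\eps_{ab}$, $\delta_{ab}$ and $\eps_{ab}\delta_{ab}$ are independent and uniform, and distinct positions in a candidate have distinct pairs $(a,b)$. By \eqref{eq:membership}, a candidate that is not crowded lies in $L_{\eps,\delta}$ with probability exactly $2^{-n}$. Combining this with \eqref{eq:unmixed}, Lemma~\ref{lem:crowded} and Stirling's formula,
\begin{align*}
t(n)\le\E\,\tau(L_{\eps,\delta})
&\le\big(e^{-3/8}+o(1)\big)\,2^{-n}(2q)!^3q^{1-n}+O(q^2M)\\
&=\left(\frac{(4\pi)^{3/2}e^{-3/8}}{3^{5/2}}+o(1)\right)n^{5/2}M .
\end{align*}
The constant is $1.964\ldots<2$, which proves the theorem.
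\end{proof}

\end{document}
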